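# A Normal Form for Frequency LTL and Controller Synthesis for Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2015, Forejt, Krčál, and Křetínský set the goal of synthesising controllers for Markov decision processes from specifications in frequency LTL, a logic that bounds the long-run frequency with which a formula holds. Algorithms are known only for fragments. Piribauer and Baier proved the general problem as hard as the Positivity problem, and its decidability has remained open. We settle the question. We extend the normalisation technique of Sickert and Esparza to frequency LTL, so that frequencies are taken only of formulas with finite witnesses. This yields a synthesis algorithm for the whole logic that loses no probability if the frequency bounds are lowered by an arbitrarily small amount. We then show that optimal controllers always exist, and that without the tolerance the problem is $\Sigma^0_2$-complete.

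**Keywords:** Frequency LTL, Normal Form, Markov Decision Processes, Controller Synthesis

## 1 Introduction

In 2015, Forejt and Krčál studied frequency LTL (fLTL) as a specification language for systems with random failures [7]. The logic adds to LTL formulas such as
$$\mathbf G^{\ge 0.95}_{\inf}\,(\neg \mathit{request}\vee \mathit{working}\ \mathbf U\ \mathit{response}),$$
which asks the argument to hold, in the long run, at 95% of all positions or more. They solved model checking for Markov chains. For Markov decision processes (MDPs) they solved controller synthesis when the only frequency operator is $\mathbf G^{\ge1}_{\inf}$. With Křetínský they then allowed arbitrary bounds and superior limits, provided that no until occurs below a globally or frequency operator [8].

Some years later, Piribauer and Baier, building on [1], gave an algorithm for the single formula $\mathbf G^{>\theta}_{\inf}(a\,\mathbf U\,b)$. For a slightly larger formula they proved the problem at least as hard as the Positivity problem for linear recurrences [9]. Decidability is listed as open in [10], and we know of no approximation algorithm for the full logic. For the related logic of [4], even approximation is undecidable.

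Two difficulties separate the known fragments from full fLTL. First, whether a position counts may depend on the whole future, so a controller cannot change its behaviour without endangering what it has earned. Second, one random event may decide arbitrarily many positions at once, so frequencies do not obey the law of large numbers.

In this paper we overcome both. We show that controller synthesis for full fLTL is:

- *Solvable with any tolerance.* For every $\delta>0$ we compute a controller that meets the specification, with its frequency bounds lowered by $\delta$, with at least the optimal probability of the original specification.
- *Exactly solvable for almost all bounds.* Optimal controllers exist. If all bounds are shifted by a common amount, we can compute one for all but finitely many shifts.
- *Undecidable in general.* The exact problem is $\Sigma^0_2$-complete.

Our starting point is the normalisation procedure for LTL of Sickert and Esparza [12], which builds on [6]. It guesses the limit behaviour of a word, simplifies the formula under the guess, and checks the guess in separate conjuncts. The simplified formula may be wrong on a finite prefix, but a frequency does not notice this. So every argument of a frequency operator can be replaced by a formula whose truth is confirmed in finite time. This removes the first difficulty (Section 4). For the second, we determine which frequencies a controller can sustain and which it can reach by luck (Section 5). Section 6 assembles the algorithm, and Section 7 treats the exact problem.

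## 2 Preliminaries

For an infinite word $w$ over $2^{Ap}$, we write $w_i$ for the suffix starting at position $i\ge0$.

**Definition 1 (fLTL [8]).** Formulas are given by
$$\varphi::=\mathbf{tt}\mid\mathbf{ff}\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\varphi\mathbf U\varphi\mid\varphi\mathbf W\varphi\mid\varphi\mathbf R\varphi\mid\varphi\mathbf M\varphi\mid\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\varphi,$$
where $\theta\in\mathbb Q$, ${\bowtie}\in\{\ge,>\}$, and $\mathrm{ext}\in\{\inf,\sup\}$. Next, until, weak until, release, strong release, and the abbreviations $\mathbf F$ and $\mathbf G$ have their usual meaning. Further,
$$w\models\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\psi\quad\text{iff}\quad \operatorname*{lim\,ext}_{t\to\infty}\ \tfrac1t\,|\{i<t: w_i\models\psi\}|\ \bowtie\ \theta .$$

The logic is closed under negation; for instance, $\neg\mathbf G^{\ge\theta}_{\inf}\psi\equiv\mathbf G^{>1-\theta}_{\sup}\neg\psi$. All operators are monotone. A *frequency formula* $\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\psi$ has the same truth value on all suffixes of a word. We obtain $\varphi^\delta$ from $\varphi$ by replacing every bound $\theta$ with $\theta-\delta$. So $\varphi$ implies $\varphi^\delta$ for $\delta\ge0$.

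An MDP $\mathcal M$ has finitely many states and actions, rational transition probabilities, an initial state, and a labelling of states by $2^{Ap}$. A *strategy* $\sigma$ maps finite paths to distributions over actions and induces a measure $\mathbb P^\sigma$ on runs. Private random memory does not add power to strategies, and we use it freely. Let $\mathrm{val}(\varphi)=\sup_\sigma\mathbb P^\sigma(\varphi)$.

**Definition 2 (Synthesis problem [7, 8]).** Given $\mathcal M$, $\varphi$, and a rational $\pi$, decide whether $\mathbb P^\sigma(\varphi)\ge\pi$ for some $\sigma$.

An *end component* is a strongly connected sub-MDP. Almost surely, the states and actions used infinitely often form one [2]. Reachability and expected mean payoff have optimal memoryless deterministic strategies [2, 11]. We also use Lévy's zero-one law and the strong law of large numbers, the latter both for i.i.d. variables and for martingale differences with bounded second moments [13].

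## 3 Overview of the Results

**Theorem 3.** *Given $\mathcal M$, a formula $\varphi$ of length $n$, and a rational $\delta>0$, one can compute a rational $v(\varphi,\delta)$ and a finite description of a strategy $\sigma$ such that*
$$\mathrm{val}(\varphi)\le v(\varphi,\delta)\le\mathbb P^\sigma(\varphi^\delta).$$
*The running time is exponential in $\mathrm{poly}(|\mathcal M|,1/\delta)\cdot2^{2^{O(n)}}$.*

**Theorem 4.** *The value $\mathrm{val}(\varphi)$ is rational and is attained by some strategy. There is a procedure that returns the value and an optimal strategy whenever it terminates. For all $\mathcal M$ and $\varphi$, it terminates on $\varphi^\delta$ for all but finitely many $\delta\in\mathbb Q$.*

**Theorem 5.** *The synthesis problem is $\Sigma^0_2$-complete. It is $\Sigma^0_1$-complete if all bounds are strict, and $\Pi^0_1$-complete if none is. In each case hardness holds for a fixed formula and $\pi=1$.*

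The following example shows the kind of strategy we must find.

**Example 6.** In a state labelled $a$, the controller can wait or toss a fair coin. The coin leads to a state labelled $b$ or to one labelled $c$, and both return to the first state. Consider
$$\mathbf G^{\ge0.4}_{\inf}(a\mathbf Ub)\ \wedge\ \mathbf G^{\ge0.9}_{\sup}(a\mathbf Ub).$$
Bounded waiting times give frequency $1/2$, which violates the second conjunct. Very fast growing waiting times violate the first.

The controller can, however, place *bets*. At a time $t$ at which the frequency is at least $1/2$, it waits $t/4$ steps and tosses. A loss leaves the frequency at $0.4$ or more. A win multiplies its distance to $1$ by $4/5$, so eight consecutive wins take it above $0.9$. After a loss or eight wins, the controller tosses without waiting until the frequency is very close to $1/2$, and tries again. Almost surely, infinitely many attempts succeed.

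In general we compute two polytopes of frequency vectors. The *steady* vectors can be sustained forever, and the *lucky* vectors result from winning bets. Up to the tolerance, the inferior bounds must be met by a steady vector. Each superior bound must be met, together with all inferior bounds, by a lucky vector.

## 4 A Normal Form for Frequency LTL

A *guarantee formula* is an LTL formula without $\mathbf W$ and $\mathbf R$. Call a formula a *$\nu$-formula* if its top operator is $\mathbf W$ or $\mathbf R$. For an LTL formula $\chi$ and a set $N$ of $\nu$-formulas, define the guarantee formula $\chi\langle N\rangle$ from the top down. A subformula in $N$ becomes $\mathbf{tt}$, every other $\mathbf W$ becomes $\mathbf U$, and every other $\mathbf R$ becomes $\mathbf M$. This is the formula $\chi[N]^\Sigma_1$ of [12].

**Lemma 7 ([6, 12]).**
1. *If $w\models\chi$ and $N$ contains every $\nu$-subformula $\zeta$ of $\chi$ with $w\models\mathbf{FG}\zeta$, then $w\models\chi\langle N\rangle$.*
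2. *If $w\models\chi\langle N\rangle$ and $w\models\mathbf G\zeta$ for every $\zeta\in N$, then $w\models\chi$.*

Nested frequency operators are removed by a second guess, as in [7]. Let $K$ be a set of occurrences of frequency subformulas of $\varphi$. For a subformula $\psi$, the LTL formula $\psi[K]$ replaces each outermost frequency subformula with $\mathbf{tt}$ if it is in $K$, and with $\mathbf{ff}$ otherwise. Let $\nu(K)$ contain the $\nu$-subformulas of all $\psi[K]$ with $\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\psi\in K$.

**Theorem 8.** *For every fLTL formula $\varphi$,*
$$\varphi\equiv\bigvee_{K}\ \bigvee_{N\subseteq\nu(K)}\Big(\varphi[K]\wedge\bigwedge_{\zeta\in N}\mathbf{FG}\zeta\ \wedge\bigwedge_{\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\psi\in K}\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\big(\psi[K]\langle N\rangle\big)\Big).$$

*Proof.* ($\Rightarrow$) Let $w\models\varphi$. Let $K$ contain the frequency subformulas true on $w$, and let $N=\{\zeta\in\nu(K):w\models\mathbf{FG}\zeta\}$. Each subformula $\psi$ agrees with $\psi[K]$ on all suffixes of $w$. If $\psi$ is the argument of a member of $K$, then $\psi[K]$ implies $\psi[K]\langle N\rangle$ on all suffixes, by Lemma 7.1. So $w$ satisfies the disjunct for $K$ and $N$.

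($\Leftarrow$) Let $w$ satisfy the disjunct for $K$ and $N$. Almost all suffixes satisfy $\mathbf G\zeta$ for every $\zeta\in N$. On these suffixes $\psi[K]\langle N\rangle$ implies $\psi[K]$, by Lemma 7.2. Hence $w\models\mathbf G^{\bowtie\theta}_{\mathrm{ext}}(\psi[K])$ for each member $\mathbf G^{\bowtie\theta}_{\mathrm{ext}}\psi$ of $K$.

If all members of $K$ inside $\psi$ are true on $w$, then $\psi[K]$ implies $\psi$ on every suffix, by monotonicity. Induction on the nesting depth shows that all members of $K$ are true. The same observation applied to $\varphi$ gives $w\models\varphi$. ∎

For instance, $\mathbf G^{\ge0.9}_{\inf}(a\mathbf Wb)\equiv\mathbf G^{\ge0.9}_{\inf}(a\mathbf Ub)\vee\mathbf{FG}(a\mathbf Wb)$.

We write the normal form as $\bigvee_e(\alpha_e\wedge\Phi_e)$, where $\alpha_e$ is an LTL formula and $\Phi_e$ is the last conjunction. There are at most $4^n$ disjuncts, each with $O(n)$ distinct subformulas. Changing the bounds in $\varphi$, or their strictness, changes only the corresponding bounds in the $\Phi_e$.

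## 5 Frequency Constraints in an End Component

Fix a strongly connected MDP with state set $S$, and a conjunction
$$\Phi=\bigwedge_{j\in I}\mathbf G^{\ge\theta_j}_{\inf}\chi_j\ \wedge\ \bigwedge_{j\in J}\mathbf G^{\ge\theta_j}_{\sup}\chi_j .$$
Here $I$ and $J$ partition $\{1,\dots,k\}$, the $\chi_j$ are guarantee formulas, and $\theta_j\le1$. By adding a trivial conjunct we can assume $k\ge1$. Call $\Phi$ *feasible* if it has positive probability for some start state and strategy. Fix also $\varepsilon\le1/2$ such that $1/\varepsilon$ is an integer.

### 5.1 Tokens

We use the deterministic automaton for guarantee formulas of [6]. Its state set $D$ consists of the positive Boolean combinations of subformulas of the $\chi_j$, up to propositional equivalence. Letters act by substitution, and the state $\top=\mathbf{tt}$ is absorbing. A word satisfies $\chi_j$ iff some prefix leads from $\chi_j$ to $\top$.

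Let $\mathcal T$ be the monoid of maps $D\to D$ induced by finite words. We write maps on the right. A map in $\mathcal T$ is determined by its values on the subformulas. So for $O(n)$ subformulas, $|D|$ and $|\mathcal T|$ are at most $2^{2^{O(n)}}$.

Given a run with states $s_0s_1\dots$, let $\tau[i,t)\in\mathcal T$ be induced by the labels of $s_i,\dots,s_{t-1}$. As in [8], we picture a *$j$-token* being born at every position $i$. At time $t\ge i$ it lies on $\chi_j\,\tau[i,t)$. It *succeeds* if it ever reaches $\top$. Define:

- $A_j(t)$, the number of $j$-tokens born before $t$ that succeed;
- $\hat A_j(t)$, the number of those that are already on $\top$ at time $t$.

Then $\Phi$ constrains the limits of $A_j(t)/t$, and $\hat A_j(t)\le A_j(t)$.

A collection of tokens has a *placement* $y\in\mathbb R^{D\times\{1,\dots,k\}}$, where $y(q,j)$ counts the $j$-tokens on $q$. Maps act linearly by $(y\tau)(q',j)=\sum_{q\tau=q'}y(q,j)$. For the $\ell_1$-norm we have $\|y\tau\|\le\|y\|$. Let $y^\top\in\mathbb R^k$ be the vector $y(\top,\cdot)$.

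The *product* $\mathcal P$ is the MDP on $S\times\mathcal T$ that moves like the given one and multiplies its second component by the map of the state it leaves. A state-action pair of $\mathcal P$ is *external* if it lies in no end component. Let $p$ be the least positive transition probability, and put $C=\lceil(2/p)^{|S||\mathcal T|}\rceil$. The following routine bounds are proved in Appendix A.

**Lemma 9.**
1. *Within an end component of $\mathcal P$, or within the given MDP, one can* walk *from any state to any other in expected time at most $C$.*
2. *Every strategy in $\mathcal P$ plays at most $C$ external actions in expectation.*
3. *Let $f$ be a real function on the states of $\mathcal P$ that never decreases along a path. Some strategy maximises the expected limit of $f$ and reaches the limit in expected time at most $C$.*

### 5.2 Steady Vectors

**Definition 10.** Let $T_0=C/\varepsilon^2$ and $T=T_0+C/\varepsilon$. The polytope $\mathcal S$ of *steady vectors* is the convex hull of the vectors $\mathbb E^\sigma_s[\hat A(T)]/T$, over all start states $s$ and strategies $\sigma$.

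**Lemma 11.** *If $\Phi$ is feasible, then some $v\in\mathcal S$ satisfies $v_j\ge\theta_j-4\varepsilon$ for all $j\in I$.*

*Proof.* Assume $I\neq\emptyset$. By Lévy's law and prefix independence, some strategy $\sigma$ satisfies $\Phi$ from some state with probability at least $1-\varepsilon$. Fatou's lemma gives $\liminf_t\mathbb E^\sigma[A_j(t)]/t\ge\theta_j-\varepsilon$ for $j\in I$.

By the minimax theorem it suffices to find, for each probability vector $\lambda$ supported on $I$, some $v\in\mathcal S$ with $\lambda\cdot v\ge\lambda\cdot\theta-4\varepsilon$. Give each $j$-token the weight $\lambda_j$, and cut time into intervals of length $T_0$. By averaging, there are an interval and a history up to its start for which the successful tokens born in the interval have conditional expected weight at least $(\lambda\cdot\theta-2\varepsilon)T_0$.

Play for $T_0$ steps as $\sigma$ does after this history. Let $y$ be the placement of the tokens born in these steps; their total weight is $T_0$. Continue with the strategy of Lemma 9.3 for $f(s,\tau)=\lambda\cdot(y\tau)^\top$, starting with $\tau=\mathrm{id}$. In the limit it does at least as well as $\sigma$. By Markov's inequality, stopping it after $C/\varepsilon$ steps loses at most $\varepsilon T_0$ in expectation. The resulting $v\in\mathcal S$ satisfies
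$$\lambda\cdot v\ge(\lambda\cdot\theta-3\varepsilon)\,T_0/T\ge\lambda\cdot\theta-4\varepsilon. \qquad∎$$

### 5.3 Lucky Vectors

To place a bet, the controller must accumulate undecided tokens. End components of $\mathcal P$ allow this, because a cycle through $(s,\rho)$ fixes every state of the image $D\rho$.

**Definition 12.** Consider a path of $h$ steps in $\mathcal P$ from $(s,\rho)$. Its *deposit* $\xi$ is $0$ if the path uses an external action. Otherwise, for $q\in D\rho$, the entry $\xi(q,j)$ counts the $j$-tokens born in these steps that lie on $q\,\tau[0,h)$ at time $h$. For $q\notin D\rho$ it is $0$.

No token is counted twice. Indeed, a path without external actions stays in one maximal end component. The size of the image never increases along paths, so it is constant in that component. Hence $\tau[0,h)$ is injective on $D\rho$.

Any strategy $\sigma$ for $h$ steps from $(s,\rho)$ yields a *loop*. Follow $\sigma$, but stop early if it is about to play an external action. Then walk back to $(s,\rho)$ inside its maximal end component. If $(s,\rho)$ lies in no end component, the loop is empty.

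**Lemma 13.** *The loop ends in $s$, has expected duration at most $h+C$, and returns every token on $D\rho$ to its place. Some of the tokens born in it end with a placement that is supported on $D\rho$ and has expectation $\mathbb E^\sigma[\xi]$.*

*Proof.* The duration follows from Lemma 9.1. The map $\tau$ induced by the loop satisfies $\rho\tau=\rho$, so it fixes $D\rho$ pointwise. A token counted in $\xi(q,j)$ has joined the trajectory of $q$, so it ends on $q\tau=q$. ∎

Not every length $h$ captures the behaviour of a given run, so we provide several scales. Put
$$\kappa=\varepsilon/k,\quad \Lambda=(C+|D|)/\kappa^2,\quad R=|D|/\kappa,$$
$$g_0=C/\varepsilon,\quad h_r=g_r/\kappa,\quad g_{r+1}=\Lambda h_r .$$

**Definition 14.** The polytope $\mathcal L$ of *lucky vectors* is the convex hull of the vectors $(\mathbb E^\sigma[\xi]\,\tau)^\top/h_r$. Here $r<R$, the strategy $\sigma$ runs for $h_r$ steps from some $(s,\rho)$, and $\tau$ is induced by some finite path from $s$.

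So the deposit is averaged, while the path that decides it is chosen freely. The next lemma is the central one. It says that this limited kind of luck accounts for everything that happens on almost every run.

**Lemma 15.** *For every start state and strategy, almost every run has the following property. For all sufficiently large multiples $L$ of $g_R$, some $v\in\mathcal L$ satisfies $\|A(L)/L-v\|\le5\varepsilon$.*

*Proof.* Fix $r<R$, and write $h=h_r$ and $H=g_{r+1}$. Cut time into *blocks* of length $H$, blocks into *windows* of length $h$, and windows into *cells* of length $g_r$.

Consider a window starting at $i$ in a block starting at $\beta$, and put $\rho_i=\tau[\beta,i)$. The block is a path of $\mathcal P$ from $(s_\beta,\mathrm{id})$, and the window is a path from $(s_i,\rho_i)$. Let $\xi_i$ be the deposit of the window. Let $z_i$ be its conditional expectation given the history up to $s_i$.

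*Step 1: random errors.* Both $\xi_i$ and $z_i$ are supported on $D\rho_i$. Fix an order on $D$, and obtain $d_i$ from $\xi_i-z_i$ by moving the entries of each $q\in D\rho_i$ to its least preimage under $\rho_i$. Then $d_i\rho_i=\xi_i-z_i$. So for every $\ell\ge\beta+H$, summing over the windows of the block,
$$\Big\|\sum_i(\xi_i-z_i)\,\tau[i,\ell)\Big\|=\Big\|\Big(\sum_id_i\Big)\tau[\beta,\ell)\Big\|\le\Big\|\sum_id_i\Big\|. \tag{1}$$

The map $\rho_i$ is known at time $i$, so the $d_i$ are martingale differences. For each $j$, the expected squared Euclidean norm of $d_i(\cdot,j)$ is at most $h^2$. Orthogonality and the Cauchy–Schwarz inequality bound the expectation of $\|\sum_id_i\|$, given the history up to $s_\beta$, by $kh\sqrt{|D|\Lambda}\le\varepsilon H$.

Define the *noise* of the block as $\|\sum_id_i\|$ plus the number of tokens born in its windows with an external action. By Lemma 9.2, the second summand has conditional expectation at most $khC\le\varepsilon H$. The noise is bounded and is known at the end of the block. By the strong law, almost surely the total noise in $[0,L)$ is at most $3\varepsilon L$, for all $r<R$ and all large multiples $L$ of $g_R$. Fix such a run and such an $L$.

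*Step 2: choice of the scale.* The *rank* of an interval $[t,t')$ is $|D\tau[t,t')|$. Enlarging an interval cannot increase its rank. So the average rank of the cells of length $g_r$ in $[0,L)$ is non-increasing in $r$. It lies between $1$ and $|D|$, and hence drops by at most $\kappa$ from some $r<R$ to $r+1$. Fix this $r$. Call a cell *bad* if its rank exceeds that of its block. At most a fraction $\kappa$ of the cells is bad.

Let $[t,t')$ be a cell that is not bad, in the block starting at $\beta$. Then $D\tau[\beta,t')\subseteq D\tau[t,t')$, and both sets have the rank of the block as their size. So they are equal. Every token born before $t$ therefore lies on $D\tau[\beta,t'')$ at all times $t''\ge t'$.

Consequently, in a window without external actions the deposit counts every token, except possibly those born in the last cell or in a cell directly before a bad one. There are at most $2k\kappa L=2\varepsilon L$ such tokens in $[0,L)$.

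*Step 3: the vector.* Choose $\ell\ge L$ such that all successful tokens born before $L$ are on $\top$ at time $\ell$. Summing over the $L/h$ windows in $[0,L)$, put
$$v=\frac1L\sum_i\big(z_i\,\tau[i,\ell)\big)^\top .$$
This is an average of vectors from Definition 14, so $v\in\mathcal L$. The tokens counted by the deposits contribute exactly $\sum_i(\xi_i\tau[i,\ell))^\top$ to $A(L)$. By (1) and Step 2, $\|A(L)-Lv\|$ is at most the total noise plus $2\varepsilon L$. ∎

### 5.4 From Vectors to Strategies

We say that $\Phi$ *passes the test* if:

- **(T1)** some $v\in\mathcal S$ satisfies $v_j\ge\theta_j-5\varepsilon$ for all $j\in I$; and
- **(T2)** for each $j^*\in J$, some $v\in\mathcal L$ satisfies $v_j\ge\theta_j-5\varepsilon$ for all $j\in I\cup\{j^*\}$.

Superior bounds are treated one at a time, as for ordinary mean payoffs in [8]. The new ingredient is the second polytope.

**Proposition 16.**
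1. *If $\Phi$ is feasible, then it passes the test.*
2. *If $\Phi$ passes the test, then from every state some strategy almost surely visits all states infinitely often and satisfies*
$$\liminf_t\hat A_j(t)/t\ge\theta_j-8\varepsilon\quad(j\in I),\qquad\limsup_t\hat A_j(t)/t\ge\theta_j-8\varepsilon\quad(j\in J).$$

*Proof.* (1) Lemma 11 gives (T1). For (T2), take a run that satisfies $\Phi$ and the conclusion of Lemma 15. Restricting $t$ to multiples of $g_R$ does not change the limit points of $A(t)/t$. One of these points is at least $\theta$ on $I\cup\{j^*\}$. It is within $5\varepsilon$ of the compact set $\mathcal L$.

(2) Fix a home state, and write the vectors of (T1) and (T2) as finite convex combinations of the vectors in Definitions 10 and 14.

A *steady step* starts at home. It draws $(s,\sigma)$ according to the combination for (T1), walks to $s$, follows $\sigma$ for $T$ steps, and walks home. It lasts at least $T$ steps, and at most $T+2C\le(1+\varepsilon)T$ in expectation. For $j\in I$, it brings at least $(\theta_j-5\varepsilon)T$ of its own $j$-tokens to $\top$ in expectation.

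A *bet* for $j^*$ with stake $b$ goes through the terms of the combination for $j^*$. For a term with coefficient $\lambda$ and data $r,s,\rho,\sigma,\tau$, it walks to $s$ and executes the loop $\lfloor\lambda b/h_r\rfloor$ times. It then tries to follow the path inducing $\tau$. The bet is *lost*, and ends, as soon as a path is missed. Otherwise it is *won*. The probability of winning is positive and independent of $b$.

The strategy proceeds in rounds $m=1,2,\dots$. With $u=m!\,T$, round $m$ consists of:

1. a tour of all states, ending at home;
2. $m!$ steady steps;
3. if $J\neq\emptyset$, bets with stake $\varepsilon u$ for one $j^*\in J$, until one is lost or $1/\varepsilon^2$ are won.

The index $j^*$ cycles through $J$ from round to round.

Executions of the steady step are i.i.d. with finite mean duration. So are the executions of each of the finitely many loops and walks. Almost surely, the durations and token counts of any consecutive executions among the first $N$ therefore deviate in total by $o(N)$ from their expectation. Fix such a run.

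Up to the end of round $m$, the steady step and each loop are executed $O(m!)$ times, and there are $O(m)$ further walks and path attempts. In particular, all rounds before round $m$ together last $o(u)$. By Lemma 13 and $C\le\varepsilon h_r$, a bet in round $m$ lasts at most $(1+\varepsilon)\varepsilon u+o(u)$. If won, it brings at least $(\theta_j-5\varepsilon)\varepsilon u-o(u)$ of its own $j$-tokens to $\top$, for each $j\in I\cup\{j^*\}$.

We use the following consequence of $\theta_j\le1$. If a count is at least $(\theta_j-5\varepsilon)t'$ and $0\le t\le(1+3\varepsilon)t'$, then the count is at least $(\theta_j-8\varepsilon)t$. Let $j\in I$.

*Case 1: $t$ lies between the end of part 2 and the end of the round.* Suppose that $i$ bets of the round have been won, and put $t'=(1+i\varepsilon)u$. Then $\hat A_j(t)\ge(\theta_j-5\varepsilon)t'-o(u)$, and
$$u\le t\le(1+\varepsilon)(t'+\varepsilon u)+o(u)\le(1+3\varepsilon)t'+o(u).$$
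Hence $\hat A_j(t)\ge(\theta_j-8\varepsilon)t-o(t)$.

*Case 2: $t$ lies in part 1 or 2.* Let $t_0$ be the end of the previous round, and suppose that $i$ steady steps have been completed since. Only $O(t)$ steady steps have begun in total. So $t-t_0\le(1+\varepsilon)iT+o(t)$ and $\hat A_j(t)-\hat A_j(t_0)\ge(\theta_j-5\varepsilon)iT-o(t)$. Adding Case 1 for $t_0$ gives the same bound as before.

Finally, let $j^*\in J$. Each round for $j^*$ wins all its bets with a fixed positive probability, whatever the past. So almost surely infinitely many do. At the end $t$ of such a round, put $t'=u/\varepsilon$. Then $\hat A_{j^*}(t)\ge(\theta_{j^*}-5\varepsilon)t'-o(u)$ and $t\le(1+\varepsilon)^2t'+o(u)$, which gives the superior bound. ∎

The strategy controls $\hat A$, which depends only on the past. We can therefore switch between such strategies and let the tolerance tend to zero.

**Lemma 17.** *If $\Phi^\delta$ is feasible for every $\delta>0$, then from every state some strategy almost surely satisfies $\Phi$ and visits all states infinitely often.*

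*Proof.* Apply Proposition 16 to $\Phi^\varepsilon$ with $\varepsilon=1/(10m)$. This yields strategies $\sigma_m$ whose limits are strictly above $\theta_j-1/m$. Choose $B_m$ such that under $\sigma_m$, from every state and with probability at least $1-2^{-m}$,
$$\hat A_j(t)\ge(\theta_j-1/m)t-B_m\quad\text{for all $t$ and all $j\in I$.}$$

Let $t_0=0$. In phase $m$, play $\sigma_m$ afresh until the first time $t_m>\max(t_{m-1},mB_{m+1})$ at which:

- every state has been visited during the phase;
- $\hat A_j(t_m)\ge(\theta_j-1/m)t_m$ for every $j\in I$;
- for every $j\in J$, the same inequality has held at some time of the phase.

Every phase ends almost surely, and the superior bounds follow. By the Borel–Cantelli lemma, almost surely the following holds for almost all $m$, all $t\in[t_m,t_{m+1}]$, and all $j\in I$:
$$\hat A_j(t)\ge(\theta_j-\tfrac1m)t_m+(\theta_j-\tfrac1{m+1})(t-t_m)-B_{m+1}\ge(\theta_j-\tfrac2m)t.\qquad∎$$

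### 5.5 Complexity of the Test

**Lemma 18.** *The test can be decided, and the strategy of Proposition 16 described, in time exponential in a polynomial of $|D|$, $|\mathcal T|$, $1/\varepsilon$, and the sizes of $\Phi$ and the MDP.*

*Proof.* The polytope $\mathcal L$ is the set of expected outcomes of an acyclic MDP. Its first action chooses $r,s,\rho,\tau$. Its states then record this choice, the number of steps, the current state, the map induced so far, the placement of the tokens, and whether an external action has occurred. The outcome $(\xi\tau)^\top/h_r$ is a function of the last state. The polytope $\mathcal S$ has a similar description.

There are at most $(g_R+T+1)^{k|D|}$ placements, and $\log(g_R+T)$ is polynomial in the parameters. The expected outcomes of an acyclic MDP form a linear image of the solutions of its flow equations. So (T1) and (T2) are linear programs of exponential size. Their rational solutions give the required combinations and strategies. ∎

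## 6 A Synthesis Procedure for Frequency LTL

Let $\varphi\equiv\bigvee_e(\alpha_e\wedge\Phi_e)$ be the normal form. Each $\alpha_e$ has $O(n)$ subformulas, and so can be translated into a deterministic Rabin automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ pairs [12]. Let $\mathcal M'$ be the product of $\mathcal M$ with all these automata. Its size is $|\mathcal M|\cdot2^{2^{O(n)}}$, and its strategies correspond to those of $\mathcal M$.

A Rabin pair $(F,G)$ asks for finitely many visits to $F$ and infinitely many to $G$. We call $(e,\mathcal E)$ a *candidate* if, for some pair $(F,G)$ of the automaton for $\alpha_e$, the end component $\mathcal E$ of $\mathcal M'$ is maximal among those avoiding $F$, and meets $G$. For a set $\mathcal C$ of candidates, let $\mathrm{reach}(\mathcal C)$ be the maximal probability of reaching one of their components. These numbers form a finite set $V$ of rationals, which does not depend on the bounds in $\varphi$.

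**Lemma 19.**
1. *If $\mathcal C$ contains every candidate $(e,\mathcal E)$ such that $\Phi_e$ is feasible in $\mathcal E$, then $\mathrm{val}(\varphi)\le\mathrm{reach}(\mathcal C)$.*
2. *Suppose that for each $(e,\mathcal E)\in\mathcal C$, from every state of $\mathcal E$, some strategy in $\mathcal E$ almost surely satisfies $\Phi_e$ and visits all states of $\mathcal E$ infinitely often. Then $\mathbb P^\sigma(\varphi)\ge\mathrm{reach}(\mathcal C)$ for some $\sigma$.*

*Proof.* (1) Fix a strategy. For almost every run satisfying $\varphi$, there are a candidate $(e,\mathcal E)$ and a time $t$ such that the run satisfies $\Phi_e$ and uses only $\mathcal E$ from $t$ on. There are countably many such events, so we can discard those of probability zero.

For each remaining event, condition on a history of length $t$ that gives it positive probability. Modify the residual strategy so that, instead of playing an action outside $\mathcal E$, it continues arbitrarily inside. This shows that $\Phi_e$ is feasible in $\mathcal E$. So almost every run satisfying $\varphi$ reaches a component of $\mathcal C$.

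(2) Play an optimal reachability strategy, and switch on reaching a component of $\mathcal C$. Its Rabin pair then ensures $\alpha_e$. ∎

*Proof of Theorem 3.* Choose $\varepsilon$ with $8\varepsilon<\delta$. For each candidate $(e,\mathcal E)$ such that all bounds of $\Phi_e$ are at most $1$, run the test in $\mathcal E$ with the bounds made non-strict. Let $\mathcal C$ contain the candidates that pass, and put $v(\varphi,\delta)=\mathrm{reach}(\mathcal C)$.

The first inequality follows from Proposition 16.1 and Lemma 19.1. The strategies of Proposition 16.2 satisfy $\Phi_e^\delta$, including its strict bounds. So Lemma 19.2, applied to $\varphi^\delta$, gives the second inequality. Lemma 18 gives the running time. ∎

Let $\varphi_\eta$ result from $\varphi$ by replacing every strict bound $>\theta$ with $\ge\theta+\eta$.

**Lemma 20.**
1. *If $\varphi$ has no strict bounds, then $\mathrm{val}(\varphi)=\mathrm{val}(\varphi^\delta)$ for all sufficiently small $\delta>0$.*
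2. *For every $\varphi$, we have $\mathrm{val}(\varphi)=\mathrm{val}(\varphi_\eta)$ for all sufficiently small $\eta>0$.*

*In both cases $\mathrm{val}(\varphi)$ belongs to $V$ and is attained.*

*Proof.* (1) The set of candidates $(e,\mathcal E)$ with $\Phi_e^\delta$ feasible in $\mathcal E$ is monotone in $\delta$. So it equals a fixed set $\mathcal C$ for all small $\delta>0$. The bounds of these candidates are at most $1$. Lemmas 17 and 19 give a strategy $\sigma$ with
$$\mathrm{val}(\varphi)\le\mathrm{val}(\varphi^\delta)\le\mathrm{reach}(\mathcal C)\le\mathbb P^\sigma(\varphi).$$

(2) Fix a word. By induction on subformulas $\psi$, for all small $\eta>0$ the formulas $\psi$ and $\psi_\eta$ agree on all suffixes of the word. So the language of $\varphi$ is the increasing union of the languages of $\varphi_\eta$ as $\eta\to0$. Hence $\mathrm{val}(\varphi)=\sup_\eta\mathrm{val}(\varphi_\eta)$. By (1), these values are attained and belong to the finite set $V$. ∎

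*Proof of Theorem 4.* The first claim is part of Lemma 20. On input $\psi$, the procedure computes $v(\psi^{-\eta},\eta)$ and $v(\psi,\eta)$ for $\eta=1,\frac12,\frac13,\dots$ until they coincide. By Theorem 3,
$$\mathrm{val}(\psi^{-\eta})\le v(\psi^{-\eta},\eta)\le\mathrm{val}(\psi)\le v(\psi,\eta)\le\mathrm{val}(\psi^\eta).$$
So the common number is $\mathrm{val}(\psi)$, and the strategy from the first call is optimal. The function $\delta\mapsto\mathrm{val}(\varphi^\delta)$ is monotone with values in $V$. It is therefore locally constant at all but finitely many $\delta$, and at these $\delta$ the procedure terminates on $\varphi^\delta$. ∎

## 7 Exact Synthesis and the Arithmetical Hierarchy

We now show that the tolerance cannot be dropped. We first express payoffs by frequencies, and then make optimal payoffs follow a cellular automaton.

### 7.1 From Payoffs to Frequencies

A *counter game* is a finite MDP with two integer counters $t$ and $x$, initially zero. Each state changes at most one counter, by $\pm1$. The initial state changes neither and is never revisited. Some actions end the play and pay $c_0+c_1t+c_2x$, with rational coefficients depending on the action. The length of a play must have bounded second moment, uniformly over strategies. There are no tests on the counters, but a strategy knows their values from the history.

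We turn such a game into a labelled MDP. Label the states that increment $t$, decrement $t$, increment $x$, and decrement $x$ with $a_1,a_2,a_3,a_4$, respectively. Label the initial state with $a_5$ and all other states with $a_0$. Let $Q>0$ bound the absolute values of all coefficients.

A final action now leads to a random *verdict state*, which returns to the initial state. The verdict state is labelled with $a_0$ and $\mathit{end}$. It also carries each of $b_0,\dots,b_5$ independently, with probability $(1+\omega_i/Q)/2$ for $b_i$, where $\omega=(0,c_1,-c_1,c_2,-c_2,c_0)$. Put
$$\psi=\bigvee_{i=0}^5\big(a_i\wedge(\neg\mathit{end}\ \mathbf U\ (\mathit{end}\wedge b_i))\big).$$

A run is a sequence of plays, each including its verdict state. The *score* of a play is the number of its positions satisfying $\psi$ minus the number of the others. Given the play up to its final action, each $a_i$-position contributes $\omega_i/Q$ in expectation. So the expected score is the expected payoff divided by $Q$.

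By the strong law, the following hold almost surely. The first $m$ plays have total length $\Theta(m)$, and the $m$-th has length $o(m)$. Their total score is within $o(m)$ of the sum of the conditional expected scores. This gives:

**Lemma 21.** *Repeating a strategy with expected payoff $\ge0$ (resp. $>0$) almost surely gives $\psi$ a limit frequency $\ge\frac12$ (resp. $>\frac12$). If the supremum of the expected payoffs is $\le0$ (resp. $<0$), then under every strategy the superior frequency of $\psi$ is almost surely $\le\frac12$ (resp. $<\frac12$).*

### 7.2 Simulation of Cellular Automata

A *one-way cellular automaton* has a finite alphabet $\Gamma$, two symbols $\triangleleft,\triangleright\in\Gamma$, and a rule $f:\Gamma^2\to\Gamma$. Its cell contents are $\gamma(0,x)=\triangleleft$ for $x\le0$, $\gamma(0,x)=\triangleright$ for $x\ge1$, and
$$\gamma(t,x)=f(\gamma(t-1,x-1),\gamma(t-1,x)).$$
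Some symbols, but not all, are *marked*.

These automata simulate Turing machines on the blank tape. Indeed, a machine is a cellular automaton with three neighbours, whose first step creates the head at the border between $\triangleleft$ and $\triangleright$. Two one-way steps, the first of which forms pairs, simulate one such step shifted by one cell. Mark the symbols that carry a distinguished state of the machine; they occur only in cells $x\ge1$. For such automata it is then $\Sigma^0_1$-hard to decide whether a marked symbol occurs. It is $\Sigma^0_2$-hard to decide whether marked symbols occur at only finitely many times.

Let $c(x)=\max(0,2x-1)$, and let $[\cdot]$ be the indicator of a condition. The *main game* has states $s\in\Gamma\cup\{o\}$, where $o$ is a fresh symbol. In state $s$ with counters $(t,x)$, the controller has two kinds of move.

- *Stop*, with payoff $12-8t+c(x)+[\gamma(0,x)=s]$.
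- *Choose a pair* $(\alpha,\beta)$ with $\alpha\in\Gamma$, and either $\beta=o$, or $\beta\in\Gamma$ and $f(\alpha,\beta)=s$. With probability $\frac12$ the play ends with payoff $c(x)$. With probability $\frac14$ it moves to $\alpha$ with counters $(t-1,x-1)$. With probability $\frac14$ it moves to $\beta$ with counters $(t-1,x)$.

On the integers, $c(x)+[x\le0]=\max(1,2x-1)$ and $c(x)+[x\ge1]=\max(0,2x)$. So every payoff is a maximum of two affine functions, and we let the controller select one of them. Intermediate states perform the counter updates.

**Lemma 22.** *Optimal strategies exist in the main game. For $t\ge0$, the optimal expected payoff from $(s,t,x)$ is $U(t,x)+4^{-t}[\gamma(t,x)=s]$, where $U(0,x)=12+c(x)$ and*
$$U(t,x)=\tfrac12c(x)+\tfrac14U(t-1,x-1)+\tfrac14U(t-1,x)+4^{-t}.\tag{2}$$

*Proof.* Extend the claimed value to $t<0$ by the payoff for stopping; the two expressions agree at $t=0$. We check the Bellman equation. Since $c(x)-2\le c(x-1)\le c(x)$, induction gives
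$$c(x)-1+12\cdot2^{-t}\le U(t,x)\le c(x)+12\qquad(t\ge0).$$

*Case $t\le0$.* A pair yields at most $\frac12c(x)+\frac12(21-8t+c(x))$. This is less than $12-8t+c(x)$, so stopping is best.

*Case $t\ge1$.* Stopping yields at most $13-8t+c(x)\le U(t,x)$. The pair $(\alpha,\beta)$ yields
$$U(t,x)+4^{-t}\big([\gamma(t-1,x-1)=\alpha]+[\gamma(t-1,x)=\beta]-1\big).$$
Taking $\beta=o$, the first indicator can always be made $1$. Both can be made $1$ iff $\gamma(t,x)=s$. So the best move yields the claimed value.

This solution grows at most linearly in $|t|+|x|$, and a play survives $m$ moves with probability at most $2^{-m}$. Iterating the Bellman equation therefore shows that no strategy exceeds the solution, and that always choosing a best move attains it. ∎

Let $t$ and $x$ be independent, each equal to $i\ge0$ with probability $2^{-i-1}$. We need the constant $\mu=\mathbb E[U(t,x)]$ to be rational. For $x\le0$ we have $U(t,x)=U(t,0)$. Put $\mu'=\mathbb E[U(t,0)]$. Since $\mathbb E[c(x)]=3/2$, averaging (2) gives
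$$\mu'=6+\tfrac14\mu'+\tfrac1{14},\qquad\mu=\tfrac{57}8+\tfrac3{16}\mu+\tfrac1{16}\mu'+\tfrac1{14}.$$
So $\mu=2588/273$. Further, $\mathbb E[4^{-t}]=4/7$.

### 7.3 Completeness

*Proof of Theorem 5.* **Upper bounds.** Values are attained, so the problem asks whether $\mathrm{val}(\varphi)\ge\pi$. By Theorem 3 and Lemma 20, this is equivalent to
$$\exists\eta>0\ \forall\delta>0:\ v(\varphi_\eta,\delta)\ge\pi,$$
with $\eta$ and $\delta$ rational. If no bound is strict, the first quantifier is vacuous. If all bounds are strict, then $(\varphi_\eta)^{\eta/2}$ implies $\varphi$, and the condition is equivalent to $\exists\eta>0:v(\varphi_\eta,\eta/2)\ge\pi$.

**Lower bounds.** We precede the main game by an opening. It draws $t$ and then $x$ with the distribution above, incrementing each counter until a fair coin shows tails. The controller then selects the start state of the main game. Let $\Delta=4^{-t}[\gamma(t,x)\text{ is marked}]$ for the drawn values.

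*Strict bounds.* Allow only marked start states, and subtract $\mu$ from all payoffs. By Lemma 22 the optimal expected payoff is $\mathbb E[\Delta]$. By Lemma 21, the value of $\mathbf G^{>1/2}_{\inf}\psi$ is $1$ if a marked symbol occurs, and $0$ otherwise.

*Non-strict bounds.* Allow only unmarked start states in $\Gamma$, and subtract $\mu+4/7$. The optimal expected payoff is $-\mathbb E[\Delta]$. So the value of $\mathbf G^{\ge1/2}_{\inf}\psi$ is $1$ if no marked symbol occurs, and $0$ otherwise.

*Mixed bounds.* Subtract $\mu+4/7$ again. Before any toss for $t$, and at most once per play, the controller may *declare* by visiting a state with an extra label $d$. If it declares, it must select an unmarked start state in $\Gamma$. Otherwise it may select any state in $\Gamma$. Consider
$$\mathbf G^{\ge1/2}_{\inf}\psi\ \wedge\ \mathbf G^{>0}_{\inf}d.\tag{3}$$

Let $p_i\le2^{-i}$ be the probability of declaring when the counter $t$ equals $i$, and put $\Delta_i=\mathbb E[\Delta\mid t\ge i]$. A declaration cannot depend on later tosses. So the best expected payoff with these probabilities is $-\sum_ip_i\Delta_i$.

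Suppose that marked symbols occur at only finitely many times. Then $\Delta_i=0$ for some $i$. Declaring exactly at $i$ in every play, and otherwise playing optimally, satisfies (3) almost surely.

Suppose instead that every $\Delta_i$ is positive. Fix $N$, and put $\lambda=\min_{i\le N}\Delta_i/Q>0$. In each play, whatever the past,
$$\mathbb E[\text{score}]+\lambda\,\mathbb P(\text{declare})\le\lambda\sum_{i>N}p_i\le\lambda2^{-N}.$$
By the strong law, the average over plays of $\text{score}+\lambda[\text{declare}]$ almost surely has superior limit at most $\lambda2^{-N}$. If the first conjunct of (3) holds, then the average score has non-negative inferior limit. The fraction of plays with a declaration then has superior limit at most $2^{-N}$. This holds for every $N$, so the second conjunct fails. Hence (3) has value $0$. ∎

The hard instances have value $0$ or $1$. So a tolerance in the probability cannot replace the tolerance in the frequencies.

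**Remark 23.** Piribauer and Baier [9] already encode weights by until formulas and recurrences by optimal expectations. Their recurrences are linear and use one counter. Computing with maxima and averages on top of a common offset is an idea of Balaji et al. [3]. Here the second counter provides a tape, and the offset $U$ is independent of the simulated automaton.

## 8 Conclusion

We have extended normalisation by limit behaviour from LTL to frequency LTL, and used it to settle controller synthesis for MDPs. The problem is $\Sigma^0_2$-complete, but becomes solvable for the whole logic under any positive tolerance in the frequency bounds.

Our algorithm is triple exponential in the formula. For LTL formulas it returns the exact value, so the task it solves is 2EXPTIME-hard [5]. We do not know whether the remaining exponential is necessary, nor whether the dependence on the MDP and on $1/\delta$ can be made polynomial.

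## A Omitted Proofs

*Proof of Lemma 9.* Let $N=|S||\mathcal T|$. Consider a Markov chain with at most $N$ states whose positive transition probabilities are at least $p$. A set reachable from every state is hit within $N$ steps with probability at least $p^N$. So it is hit in expected time at most $Np^{-N}\le C$.

(1) Apply this bound to the memoryless strategy that follows shortest paths to the target inside the component.

(2) Partition the states of $\mathcal P$ into classes: the maximal end components, and singletons for the other states. We order the classes as $K_1,\dots,K_m$ so that every external action at a state of $K_i$ has a successor in an earlier class.

Such an order can be built greedily. If no remaining class could come next, each would have an external action whose successors all lie in remaining classes. These actions, together with the non-external ones, would form a sub-MDP on the remaining classes. A bottom strongly connected component of it is a union of classes. It would therefore be an end component containing an external action, which is impossible.

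Give the states of $K_i$ the potential $(2/p)^{m-i}\in[1,C]$. Non-external actions preserve the potential. An external action at least doubles it in expectation, and so adds at least $1$. Since the potential never exceeds $C$, the claim follows.

(3) On every run $f$ is eventually constant, so its limit is its mean payoff. Take an optimal memoryless deterministic strategy for this mean payoff. In the induced chain, $f$ is constant on each bottom strongly connected component. These components are reached in expected time at most $C$. ∎
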